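\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dynkin diagrams and reduced words]{Intervening neighbors, Dynkin diagrams, and reduced words in a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleiner and Pelley for Weyl groups of quivers, and Speyer in general, proved that admissible sequences, and in particular powers of Coxeter elements, are reduced in an infinite irreducible Coxeter group. In such a word all neighbors of a letter occur between any two of its occurrences. We prove a theorem that makes no assumption on the word or on the group: in every nonreduced word, some of the sets of neighbors that separate consecutive occurrences of a letter fit together into a Dynkin diagram of finite type immersed in the Coxeter graph. As a consequence we find all rules on intervening neighbors that force a word to be reduced when the graph is a forest and, for an arbitrary graph, all rules that do so on every finite covering. We also extend the theorem on powers of a Coxeter element to products of Coxeter elements of varying parabolic subgroups.
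\end{abstract}
\maketitle

\section*{Introduction}

A word in the vertices of a Coxeter graph $\Gamma$ is reduced if the corresponding product of simple reflections has no shorter expression in the Coxeter group $\W$. Call a pair of consecutive occurrences of a vertex $x$ in a word a \emph{gap} at $x$, and call the set of neighbors of $x$ that occur between them the \emph{content} of the gap. In a power of a Coxeter element, and more generally in a (+)-admissible sequence in the sense of Bernstein, Gelfand, and Ponomarev~\cite{bgp}, every gap is \emph{full}: its content consists of all neighbors of $x$.

For the Weyl group of an indecomposable symmetric generalized Cartan matrix, Kleiner and Pelley showed that a (+)-admissible sequence is reduced exactly when it is the shortest sequence annihilating a preprojective module~\cite[Theorem 4.6]{kp}. They deduced that if $\W$ is infinite, then all these sequences, and hence all powers of Coxeter elements, are reduced~\cite[Corollary 4.7 and Theorem 4.8]{kp}. In that setting this sharpened results of Howlett~\cite{h} and of Fomin and Zelevinsky~\cite{fz}. The symmetrizable case is treated in~\cite{kp2}, and Speyer~\cite{sp} extended the conclusion to all infinite irreducible Coxeter groups. H.~Eriksson and K.~Eriksson~\cite{ee} gave another proof and stated the result in the form we start from: \emph{if $\W$ is infinite and irreducible, a word all of whose gaps are full is reduced.} In another direction, Marquis~\cite{m}, continuing work of Boothby et al.~\cite{cfc}, characterized the elements whose powers are all reduced in terms of braid moves and cyclic shifts. His criterion concerns periodic words, and it is complementary to the results below.

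The theorem of Speyer no longer applies once a single gap fails to be full. Here we allow arbitrary gaps and an arbitrary Coxeter group. Our main result is that \emph{every nonreduced word contains a Dynkin diagram} (Theorem~\ref{main}). This means that there are a connected Coxeter graph $T$ of finite type and a locally injective, label-preserving map $\pi:T\to\Gamma$ that sends the set of neighbors of each vertex $v$ onto the content of some gap at $\pi(v)$. If all gaps are full and $\Gamma$ is connected, such a map is an isomorphism, which gives back the theorems of Kleiner--Pelley and Speyer.

The main result tells how far the hypothesis of full gaps can be relaxed. A \emph{rule} prescribes, for each vertex $x$, which sets of neighbors suffice to separate two occurrences of $x$. If $\Gamma$ is a forest, a rule forces reducedness unless it is obeyed by the powers of a Coxeter element of a nontrivial finite standard parabolic subgroup, and this can be decided by one system of linear inequalities (Theorem~\ref{forest}). For an arbitrary graph, a rule forces reducedness on $\Gamma$ and on all its finite coverings if and only if it admits no immersed Dynkin diagram (Theorem~\ref{rules}). When $\Gamma$ has cycles, this condition is sufficient but not always necessary for $\Gamma$ alone (Example~\ref{K4}), and we do not classify all rules in that case. We do settle, for every $\Gamma$, the rules in which each edge imposes the intervening condition in at least one of its two directions (Corollary~\ref{onesided}). For instance, if $\Gamma$ is connected and has a cycle, one suitably chosen neighbor of each vertex is enough (Corollary~\ref{orient}).

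There is also an application in which gaps are not mentioned. Fix a Coxeter element $c$ and let $c_I$ be its restriction to a set $I$ of vertices. Given a family of sets closed under intersection, all products $c_{I_1}\cdots c_{I_m}$ with the $I_k$ in the family are reduced if and only if no member of the family has a component of finite type (Corollary~\ref{family}). The theorem on powers of $c$ is the case of a family with one member.

The proof of the main result has three ingredients. The first is a summation identity along the path of roots attached to a minimal nonreduced word, a path that is also used in~\cite{ee}. The identity shows that a word is reduced if and only if certain linear inequalities, one for each gap, have a positive solution (Theorem~\ref{weights}). In the simply laced case these are the inequalities of Lusztig's tight monomial cone~\cite{l}. The version with equalities is a rewording of the usual root criterion and is not new: R\"ohrich~\cite[Section 3.1]{ro} proves its sufficiency in finite type, and Enomoto~\cite{en} treats the related question of reducedness for words read off from Auslander--Reiten quivers. The second ingredient is a lifting of a minimal nonreduced word to the universal covering of $\Gamma$. It rests on the fact, from the work of Brink and Howlett~\cite{bh,b}, that the support of an elementary root has no cycles. The third is an alternative of Perron--Frobenius type for matrices with independently chosen rows, of the kind studied in~\cite{bn,ko}. We prove all three in the form needed, so that only textbook facts are quoted.

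The paper is arranged as follows. Section~\ref{prelim} fixes notation and collects facts on roots and graphs. Section~\ref{sweights} proves the summation identity and the linear criterion. Section~\ref{slift} supplies the other two ingredients. The main results are in Section~\ref{smain}, and Section~\ref{ssort} applies them to products of Coxeter elements and to Coxeter-sortable elements.

\section{Preliminaries}\label{prelim}

Our reference for Coxeter groups is~\cite{hum}. Throughout, $\Gamma$ is a \emph{Coxeter graph}: a finite graph without loops or multiple edges in which each edge $\{x,y\}$ has a label $m_{xy}\in\{3,4,\dots,\infty\}$. It need not be connected. We write $\Gamma_0$ for its set of vertices and $N(x)$, or $N_\Gamma(x)$, for the set of neighbors of $x$. Put $a_{xy}=2\cos(\pi/m_{xy})\ge1$ if $y\in N(x)$, and $a_{xy}=0$ otherwise. In particular $a_{xx}=0$. The support $\Supp z$ of a real-valued function $z$ is the set of points where it is nonzero.

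Let $\W$ be the Coxeter group of $\Gamma$, with simple reflections $\sigma_x$, $x\in\Gamma_0$, and length function $\ell$. For $K\subset\Gamma_0$, let $\Gamma_K$ be the full subgraph on $K$ and let $\W_K$ be the subgroup generated by the $\sigma_x$ with $x\in K$. It is the Coxeter group of $\Gamma_K$. The set $K$ is \emph{spherical} if $\W_K$ is finite. By a \emph{Dynkin diagram} we mean a nonempty connected Coxeter graph whose group is finite, that is, a tree of type $A_n$, $B_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$, or $I_2(m)$.

The space $\mathbb R^{\Gamma_0}$ has the standard basis $(e_x)$ and the symmetric bilinear form $B$ with $B(e_x,e_x)=2$ and $B(e_x,e_y)=-a_{xy}$ for $x\ne y$. The group $\W$ acts on it by $\sigma_x(z)=z-B(z,e_x)e_x$ and preserves $B$. Thus $\sigma_x$ replaces the coordinate $z(x)$ with $-z(x)+\sum_ya_{xy}z(y)$ and changes no other coordinate. The \emph{roots} are the vectors $w(e_x)$. A root is \emph{positive} if its coordinates are nonnegative, and \emph{negative} if they are nonpositive. The next statement is taken from~\cite[Sections 5.4, 5.6, and 6.4]{hum}.

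\begin{thm}\label{standard} Let $w\in\W$ and $x\in\Gamma_0$.
\begin{itemize}
\item[(a)] The root $w(e_x)$ is positive if $\ell(w\sigma_x)>\ell(w)$, and negative otherwise.
\item[(b)] Exactly $\ell(w)$ positive roots are made negative by $w$. In particular, $e_x$ is the only positive root made negative by $\sigma_x$.
\item[(c)] The group $\W$ is finite if and only if $B$ is positive definite.
\end{itemize}
\end{thm}

We need three known consequences and include their short proofs. Part (a) is classical, and for (b) and (c) see~\cite{b,bh}.

\begin{prop}\label{roots}
\begin{itemize}
\item[(a)] If some $q:\Gamma_0\to\mathbb R_{>0}$ satisfies $\sum_ya_{xy}q(y)<2q(x)$ for all $x$, then $\W$ is finite.
\item[(b)] Every nonzero coordinate of a positive root is at least $1$.
\item[(c)] If $\alpha,\beta$ are positive roots with $B(\alpha,\beta)\le-2$, then no element of $\W$ makes both of them negative.
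\end{itemize}
\end{prop}

\begin{proof}
(a) The inequality $2z(x)z(y)\le z(x)^2q(y)/q(x)+z(y)^2q(x)/q(y)$ gives
\[
B(z,z)\ge\sum_xz(x)^2\Bigl(2-\sum_ya_{xy}\frac{q(y)}{q(x)}\Bigr),
\]
so $B$ is positive definite.

(b) Let $w(e_x)$ be positive and use induction on $\ell(w)$, the case $w=1$ being clear. Choose $y$ with $\ell(w\sigma_y)<\ell(w)$; then $y\ne x$. Write $w=vu$, where $u\in\W_{\{x,y\}}$ and $v$ has minimal length in $w\W_{\{x,y\}}$. Then $\ell(v)<\ell(w)$, and $v(e_x),v(e_y)$ are positive. The root $u(e_x)=\lambda e_x+\mu e_y$ is positive because its image under $v$ is. If $\W_{\{x,y\}}$ has finite order $2m$, then $\lambda$ and $\mu$ are of the form $\sin(k\pi/m)/\sin(\pi/m)$ with $0\le k<m$. Otherwise they are nonnegative integers. In both cases each of them is $0$ or at least $1$. Now apply the induction hypothesis to the two roots on the right of $w(e_x)=\lambda v(e_x)+\mu v(e_y)$.

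(c) Put $b=-B(\alpha,\beta)$, $t_0=0$, $t_1=1$, and $t_{r+1}=bt_r-t_{r-1}$. Since $b\ge2$, the sequence $(t_r)$ is strictly increasing. Reflecting in $\alpha$ and $\beta$ shows by induction that $t_{r+1}\alpha+t_r\beta$ and $t_r\alpha+t_{r+1}\beta$ are roots for all $r\ge0$. An element making $\alpha$ and $\beta$ negative would make these infinitely many positive roots negative, contrary to Theorem~\ref{standard}(b).
\end{proof}

A \emph{word} is a finite sequence $X=x_1,\dots,x_s$ of vertices. It is \emph{reduced} if $\ell(\sigma_{x_1}\cdots\sigma_{x_s})=s$. A \emph{segment} of $X$ is a word $x_i,x_{i+1},\dots,x_j$. The segments and the reverse of a reduced word are reduced.

\begin{defn}\label{gap}
A \emph{gap} of $X$ at the vertex $x$ is a pair $g=(i,j)$ such that $i<j$, $x_i=x_j=x$, and $x_k\ne x$ for $i<k<j$. Its \emph{content} is
\[
C(g)=N(x)\cap\{x_{i+1},\dots,x_{j-1}\}.
\]
The gap is \emph{full} if $C(g)=N(x)$.
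\end{defn}

Every gap of a (+)-admissible sequence is full. Indeed, reversing the arrows at a sink turns it into a source, and it becomes a sink again only after each of its neighbors has been used.

\begin{rmk}\label{powers}
Let $K\ne\emptyset$ be spherical. List the vertices of $K$ in some order and repeat the list $m$ times. Every gap at $x$ of the resulting word has content $N(x)\cap K$, and the word is not reduced if $m$ is large.
\end{rmk}

An \emph{immersion} $\pi:T\to\Gamma$ of labeled graphs is a map on vertices that takes edges to edges with the same label and is injective on each set $N_T(v)$. It is a \emph{covering} if it is surjective and $\pi(N_T(v))=N_\Gamma(\pi(v))$ for all $v$. The universal covering $\tilde\Gamma$ is the disjoint union of the universal coverings of the components of $\Gamma$. It is a forest, possibly infinite.

Suppose that arrows are drawn between some elements of a finite nonempty set. A subset is \emph{closed} if no arrow leaves it, and \emph{terminal} if it is minimal among the nonempty closed subsets. Terminal subsets exist. A nonempty closed subset is terminal if and only if there is a directed path from each of its elements to each other one.

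\begin{prop}\label{graphs}
\begin{itemize}
\item[(a)] If all arrows run along edges of a forest, then the full subgraph on a terminal subset is a tree, and each edge of this tree carries arrows in both directions.
\item[(b)] A covering $T\to\Gamma$ in which $T$ is a finite tree is an isomorphism.
\end{itemize}
\end{prop}

\begin{proof}
(a) The subgraph is connected. If $u,v$ are adjacent vertices of it, there is a directed path from $u$ to $v$. In a forest such a path must traverse the edge $\{u,v\}$ from $u$ to $v$.

(b) The graph $\Gamma$ is connected, so all its vertices and edges have the same number $d$ of preimages. Hence $d$ divides the difference between the numbers of vertices and edges of $T$, which is $1$.
\end{proof}

\section{Critical words and weights}\label{sweights}

\begin{defn}\label{defweight}
Let $X=x_1,\dots,x_s$ be a word. For $p=(p_1,\dots,p_s)\in\mathbb R^s$ and a gap $g=(i,j)$ at $x$, put
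\[
\delta_g(p)=\sum_{i<k<j}a_{xx_k}p_k-p_i-p_j .
\]
We call $p$ a \emph{weight} on $X$ if $p_k>0$ for all $k$ and $\delta_g(p)\ge0$ for all gaps $g$.
\end{defn}

A gap of a segment of $X$ is a gap of $X$ with the same content, and a weight on $X$ restricts to a weight on each segment. This lets us concentrate on minimal nonreduced words.

\begin{defn}\label{critical}
A word $X=x_1,\dots,x_s$ is \emph{critical} if it is not reduced but all its proper segments are; then $s\ge2$. For a critical word we put $z_0=z_s=0$, $z_1=e_{x_1}$, and $z_k=\sigma_{x_k}(z_{k-1})$ for $1<k<s$.
\end{defn}

Every nonreduced word has a critical segment.

\begin{prop}\label{identity} Let $X=x_1,\dots,x_s$ be critical.
\begin{itemize}
\item[(a)] The vectors $z_1,\dots,z_{s-1}$ are positive roots, and $z_{s-1}=e_{x_s}$.
\item[(b)] For $1\le k\le s$ we have $z_{k-1}(y)=z_k(y)$ if $y\ne x_k$, and
\begin{equation}\label{step}
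z_{k-1}(x_k)+z_k(x_k)=\sum_ya_{x_ky}z_k(y)+\eps_k,
\end{equation}
where $\eps_1=\eps_s=1$ and $\eps_k=0$ for $1<k<s$.
\item[(c)] For a gap $g=(i,j)$ at $x$, the number $z(g)=z_k(x)\ge0$ is the same for all $k$ with $i\le k<j$. For every $p\in\mathbb R^s$,
\begin{equation}\label{sum}
\sum_gz(g)\,\delta_g(p)=-p_1-p_s,
\end{equation}
where $g$ runs through all gaps of $X$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For $0<k<s$ the word $x_k,\dots,x_1$ is reduced, so $z_k=\sigma_{x_k}\cdots\sigma_{x_2}(e_{x_1})$ is positive by Theorem~\ref{standard}(a). The word $x_s,\dots,x_2$ is reduced and $x_s,\dots,x_1$ is not, so $\sigma_{x_s}(z_{s-1})$ is negative. By Theorem~\ref{standard}(b), $z_{s-1}=e_{x_s}$.

(b) For $1<k<s$ this is the formula for $\sigma_{x_k}$. For $k=1$ and $k=s$ it follows from $z_0=z_s=0$, $z_1=e_{x_1}$, and $z_{s-1}=e_{x_s}$.

(c) By (b), the coordinate $z_k(y)$ changes only at the occurrences of $y$. This proves the first assertion. As $z_0=z_s=0$, it also shows that $z_k(y)=0$ unless $i\le k<j$ for some gap $(i,j)$ at $y$.

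Multiply \eqref{step} by $p_k$ and sum over $k$. A gap $g=(i,j)$ at $y$ enters the left side for $k=i$ and for $k=j$, and contributes $z(g)(p_i+p_j)$. It enters the right side for $i<k<j$, and contributes $z(g)\sum_{i<k<j}a_{x_ky}p_k$. The only other terms are the $\eps_kp_k$, whose sum is $p_1+p_s$. This gives \eqref{sum}.
\end{proof}

\begin{thm}\label{weights} For a word $X=x_1,\dots,x_s$, the following are equivalent.
\begin{itemize}
\item[(a)] $X$ is reduced.
\item[(b)] $X$ has a weight $p$ with $\delta_g(p)=0$ for all gaps $g$.
\item[(c)] $X$ has a weight.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\implies$(b) Put $u_k=\sigma_{x_1}\cdots\sigma_{x_k}$ and $\beta_k=u_{k-1}(e_{x_k})$. The roots $\beta_k$ are positive. Let $(i,j)$ be a gap at $x$. Then $u_i(e_x)=-\beta_i$, $u_{j-1}(e_x)=\beta_j$, and $u_k(e_x)-u_{k-1}(e_x)=a_{xx_k}\beta_k$ for $i<k<j$. Hence $\beta_i+\beta_j=\sum_{i<k<j}a_{xx_k}\beta_k$, and we take for $p_k$ the sum of the coordinates of $\beta_k$.

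(b)$\implies$(c) There is nothing to prove.

(c)$\implies$(a) If $X$ is not reduced, restrict the weight to a critical segment. For that segment the left side of \eqref{sum} is nonnegative and the right side is negative.
\end{proof}

\begin{rmk}\label{perron}
Speyer's theorem already follows. If $\Gamma$ is connected and $\W$ is infinite, the largest eigenvalue of the matrix $(a_{xy})$ is at least $2$ by Theorem~\ref{standard}(c). By the Perron--Frobenius theorem it has a positive eigenvector $q$. Then $p_k=q(x_k)$ is a weight on every word whose gaps are full.
\end{rmk}

\section{Lifting to a tree}\label{slift}

In the first two propositions of this section, $X=x_1,\dots,x_s$ is a critical word and $U_k=\Supp z_k$. We show that the part of $X$ that matters in \eqref{sum} can be drawn on the forest $\tilde\Gamma$.

\begin{prop}\label{oneneighbor}
If $1<k<s$ and $U_k\not\subset U_{k-1}$, then $U_k=U_{k-1}\cup\{x_k\}$ and $x_k$ has exactly one neighbor in $U_{k-1}$.
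\end{prop}

\begin{proof}
By Proposition~\ref{identity}(b), we have $U_k=U_{k-1}\cup\{x_k\}$, $z_{k-1}(x_k)=0$, and
\[
0<z_k(x_k)=\sum_ya_{x_ky}z_{k-1}(y)=-B(z_{k-1},e_{x_k}).
\]
So $x_k$ has a neighbor in $U_{k-1}$. Suppose it has two. Then $B(z_{k-1},e_{x_k})\le-2$ by Proposition~\ref{roots}(b). The element $\sigma_{x_s}\cdots\sigma_{x_k}$ sends $z_{k-1}$ to $-e_{x_s}$. It also makes $e_{x_k}$ negative, because the proper segment $x_k,\dots,x_s$ is reduced. This contradicts Proposition~\ref{roots}(c).
\end{proof}

\begin{defn}
A gap $g$ of $X$ is \emph{essential} if $z(g)>0$. An index $k$, $1\le k\le s$, is \emph{active} if $x_k\in U_{k-1}\cup U_k$. In particular, $1$ and $s$ are active.
\end{defn}

\begin{prop}\label{lift}
One can assign to each active index $k$ a vertex $\tilde x_k$ of $\tilde\Gamma$ lying over $x_k$ so that the following hold for every essential gap $(i,j)$.
\begin{itemize}
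\item[(a)] The indices $i$ and $j$ are active, and $\tilde x_i=\tilde x_j$.
\item[(b)] If $i<k<j$ and $x_k\in N(x_i)$, then $k$ is active and $\tilde x_k$ is adjacent to $\tilde x_i$.
\end{itemize}
\end{prop}

\begin{proof}
For $0<k<s$ we construct a map $\lambda_k:U_k\to\tilde\Gamma_0$ that sends each vertex to a vertex lying over it and sends adjacent vertices to adjacent vertices. Choose $\lambda_1(x_1)$ over $x_1$ arbitrarily, and let $1<k<s$. If $U_k\subset U_{k-1}$, let $\lambda_k$ be the restriction of $\lambda_{k-1}$. Otherwise $x_k$ has a unique neighbor $y$ in $U_{k-1}$ by Proposition~\ref{oneneighbor}, and we extend $\lambda_{k-1}$ by sending $x_k$ to the neighbor of $\lambda_{k-1}(y)$ that lies over $x_k$. In both cases $\lambda_k$ has the required properties and agrees with $\lambda_{k-1}$ on $U_{k-1}\cap U_k$. For an active index $k$ we may therefore put $\tilde x_k=\lambda_l(x_k)$, where $l$ is any element of $\{k-1,k\}$ with $x_k\in U_l$.

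Let $g=(i,j)$ be an essential gap at $x$. Then $x\in U_l$ for $i\le l<j$, and $\lambda_l(x)$ is the same for all these $l$. Taking $l=i$ and $l=j-1$ gives (a). For $k$ as in (b), equation \eqref{step} gives $z_{k-1}(x_k)+z_k(x_k)\ge a_{x_kx}z(g)>0$. Hence $x_k\in U_l$ for some $l\in\{k-1,k\}$. Since $i\le l<j$, the adjacent vertices $x$ and $x_k$ both lie in $U_l$, and their images under $\lambda_l$ are $\tilde x_i$ and $\tilde x_k$.
\end{proof}

We will look for weights that depend only on the lifted vertex. The next proposition describes what happens when there are none. We write $r\cdot q=\sum_vr(v)q(v)$.

\begin{prop}\label{alternative}
Let $Y$ be a finite set and, for each $v\in Y$, let $\F_v$ be a finite, possibly empty, set of functions $Y\to\mathbb R_{\ge0}$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is a $q:Y\to\mathbb R_{>0}$ with $r\cdot q\ge2q(v)$ for all $v\in Y$ and $r\in\F_v$.
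\item[(b)] There are a nonempty $K\subset Y$, a function $q:Y\to\mathbb R_{\ge0}$ that is positive on $K$, and elements $r_v\in\F_v$ for $v\in K$, such that $\Supp r_v\subset K$ and $r_v\cdot q<2q(v)$ for all $v\in K$.
\end{itemize}
\end{prop}

\begin{proof}
For $\eps\ge0$ let $P_\eps$ be the set of $q\in[0,1]^Y$ satisfying
\begin{equation}\label{relaxed}
2q(v)\le r\cdot q+\eps\qquad\text{for all }v\in Y,\ r\in\F_v .
\end{equation}
This set is compact, contains $0$, and is closed under pointwise maximum. So an element $q_\eps\in P_\eps$ with the largest sum of values is the greatest element of $P_\eps$. As $\eps$ decreases to $0$, the functions $q_\eps\ge q_0$ decrease to an element of $P_0$, which must be $q_0$. If $q_0$ has no zeros, (a) holds.

Otherwise let $K$ be the set of zeros of $q_0$. Choose $\eps>0$ so small that, for every $v\in K$, we have $q_\eps(v)<1$, and $2q_\eps(v)<r\cdot q_0$ for each $r\in\F_v$ with $r\cdot q_0>0$. Put $q=q_\eps$ and fix $v\in K$. If all the inequalities \eqref{relaxed} belonging to $v$ were strict, we could increase $q(v)$ slightly without leaving $P_\eps$. Hence $2q(v)=r_v\cdot q+\eps$ for some $r_v\in\F_v$. It follows that $q(v)>0$ and $r_v\cdot q_0\le r_v\cdot q<2q(v)$. By the choice of $\eps$ we get $r_v\cdot q_0=0$, that is, $\Supp r_v\subset K$. Thus (b) holds.
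\end{proof}

On a forest, case (b) produces a Dynkin diagram.

\begin{cor}\label{treealt}
In the setting of Proposition~\ref{alternative}, suppose that $Y$ is a set of vertices of a labeled forest and that, for all $v\in Y$ and $r\in\F_v$, every $u\in\Supp r$ is a neighbor of $v$ with $r(u)\ge a_{vu}$. If (a) fails, then some full subgraph $T$ with $T_0\subset Y$ is a Dynkin diagram such that, for each $v\in T_0$, the set $N_T(v)$ is the support of an element of $\F_v$.
\end{cor}

\begin{proof}
Take $K$, $q$, and $r_v$ as in (b), and draw an arrow $v\to u$ whenever $v\in K$ and $u\in\Supp r_v$. Let $T$ be the full subgraph on a terminal subset of $K$. Since $T_0$ is closed, $\Supp r_v\subset N_T(v)$ for $v\in T_0$. By Proposition~\ref{graphs}(a), $T$ is a tree and $\Supp r_v=N_T(v)$. Therefore
\[
\sum_{u\in N_T(v)}a_{vu}q(u)\le r_v\cdot q<2q(v)\qquad\text{for all }v\in T_0,
\]
and the Coxeter group of $T$ is finite by Proposition~\ref{roots}(a).
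\end{proof}

\section{Dynkin diagrams in nonreduced words}\label{smain}

\begin{defn}\label{contains}
A word $X$ \emph{contains} a Dynkin diagram $T$ if there is an immersion $\pi:T\to\Gamma$ such that, for every $v\in T_0$, the set $\pi(N_T(v))$ is the content of some gap of $X$ at $\pi(v)$.
\end{defn}

For example, $X$ contains $A_1$ if and only if it has a gap with empty content.

\begin{thm}\label{main}
In any Coxeter group, every nonreduced word contains a Dynkin diagram.
\end{thm}

\begin{proof}
Passing to a segment, we may assume that the word $X=x_1,\dots,x_s$ is critical. Let $\pi:\tilde\Gamma\to\Gamma$ be the universal covering, choose the vertices $\tilde x_k$ as in Proposition~\ref{lift}, and let $Y$ be the finite set they form. For an essential gap $g=(i,j)$ and $u\in Y$, put
\[
r_g(u)=\sum_k a_{x_ix_k},
\]
where $k$ runs through the indices with $i<k<j$, $x_k\in N(x_i)$, and $\tilde x_k=u$. Let $v=\tilde x_i$. By Proposition~\ref{lift}(b), every $u\in\Supp r_g$ is a neighbor of $v$ with $r_g(u)\ge a_{vu}$, and
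\begin{equation}\label{content}
\pi(\Supp r_g)=C(g).
\end{equation}
For $v\in Y$, let $\F_v$ consist of the functions $r_g$ for the essential gaps $g=(i,j)$ with $\tilde x_i=v$.

Suppose that Proposition~\ref{alternative}(a) holds with a function $q$. Put $p_k=q(\tilde x_k)$ if $k$ is active, and $p_k=0$ otherwise. By Proposition~\ref{lift}, every essential gap $g=(i,j)$ satisfies
\[
\delta_g(p)=r_g\cdot q-2q(\tilde x_i)\ge0 .
\]
All other gaps have $z(g)=0$, so the left side of \eqref{sum} is nonnegative. The right side is negative because $1$ and $s$ are active. This is a contradiction.

Hence Corollary~\ref{treealt} gives a Dynkin diagram $T\subset\tilde\Gamma$ such that each $N_T(v)$ equals $\Supp r_g$ for some gap $g$ at $\pi(v)$. The restriction of $\pi$ to $T$ is an immersion, and \eqref{content} shows that $X$ contains $T$.
\end{proof}

\begin{rmk}\label{sharp}
If $\Gamma$ is connected and all gaps of $X$ are full, an immersion as in Definition~\ref{contains} is a covering, so $\Gamma\cong T$ by Proposition~\ref{graphs}(b). Thus Theorem~\ref{main} includes \cite[Corollary 4.7(a) and Theorem 4.8]{kp}, \cite[Theorems 1 and 2]{sp}, and \cite[Theorem 1.2]{ee}. The same argument shows that no Dynkin diagram can be left out of the theorem: if $\Gamma$ is a Dynkin diagram, a high power of a Coxeter element is a nonreduced word that contains $\Gamma$ and no other diagram. The theorem has no converse for an individual word, as the reduced word $x,y,x,y$ with $m_{xy}=4$ shows.
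\end{rmk}

\begin{ex}\label{triangle}
The immersion cannot be required to be injective. Let $\Gamma$ be the triangle on $1,2,3$ with all labels equal to $3$, and let $X=1,2,1,3,2,1,3,1$. Braid moves at the two ends give $2,1,2,3,2,3,1,3$, so $X$ is not reduced. The gaps at $2$ and $3$ are full, and those at $1$ have contents $\{2\}$, $\{2,3\}$, and $\{3\}$. Thus $X$ contains $A_4$, immersed as the path $1,2,3,1$. Any diagram contained in $X$ has at least two leaves, and all its leaves are sent to $1$.
\end{ex}

We turn to the question of which conditions on gaps force a word to be reduced.

\begin{defn}\label{rule}
A \emph{rule} $\R$ on $\Gamma$ assigns to each vertex $x$ a set $\R_x$ of subsets of $N(x)$ such that $F\in\R_x$ and $F\subset F'\subset N(x)$ imply $F'\in\R_x$. A word \emph{obeys} $\R$ if, for all $x$, the content of each gap at $x$ belongs to $\R_x$. The rule is \emph{safe} if every word that obeys it is reduced. An \emph{obstruction} for $\R$ is an immersion $\pi:T\to\Gamma$ of a Dynkin diagram with $\pi(N_T(v))\in\R_{\pi(v)}$ for all $v\in T_0$. Given a covering $\rho:\Gamma'\to\Gamma$, the \emph{lift} $\R'$ of $\R$ is defined by $\R'_v=\{F\subset N_{\Gamma'}(v)\mid\rho(F)\in\R_{\rho(v)}\}$.
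\end{defn}

The theorems of~\cite{kp,sp,ee} concern the rule $\R_x=\{N(x)\}$.

\begin{thm}\label{rules}
For a rule $\R$ on an arbitrary Coxeter graph $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(a)] There is no obstruction for $\R$.
\item[(b)] The rule $\R$ is safe, and so is its lift to every finite covering of $\Gamma$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\implies$(b) Let $\rho:\Gamma'\to\Gamma$ be a finite covering, possibly the identity. If a nonreduced word obeys the lift $\R'$, then Theorem~\ref{main} provides an obstruction for $\R'$. Its composition with $\rho$ is an obstruction for $\R$.

(b)$\implies$(a) Suppose that $\pi:T\to\Gamma$ is an obstruction, and let $n=|T_0|$. The graph $\Gamma$ has finitely many nonbacktracking closed walks of positive length at most $n$, and none of them is null-homotopic. The fundamental group of each component is free, hence residually finite, so it has a normal subgroup of finite index that avoids the classes of these walks. The corresponding finite covering $\Gamma'$ of $\Gamma$ has no cycle of length at most $n$.

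Since $T$ is a tree, $\pi$ lifts to an immersion $\pi':T\to\Gamma'$. It takes each path of $T$ to a nonbacktracking walk of length less than $n$. If $\pi'$ identified two vertices, or sent two nonadjacent vertices to adjacent ones, $\Gamma'$ would have a cycle of length at most $n$. So $\pi'$ is an isomorphism onto a full subgraph $\Gamma'_K$. The set $K$ is spherical, and $N_{\Gamma'}(v)\cap K\in\R'_v$ for all $v\in K$. By Remark~\ref{powers}, $\R'$ is not safe.
\end{proof}

For forests, which include the graphs of all finite Coxeter groups and of all irreducible affine ones other than $\tilde A_n$ with $n\ge2$, coverings play no role and safety has a linear certificate.

\begin{thm}\label{forest}
If $\Gamma$ is a forest and $\R$ is a rule on $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(a)] The rule $\R$ is safe.
\item[(b)] There is no nonempty spherical set $K$ with $N(x)\cap K\in\R_x$ for all $x\in K$.
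\item[(c)] There is a $q:\Gamma_0\to\mathbb R_{>0}$ with $\sum_{y\in F}a_{xy}q(y)\ge2q(x)$ for all $x\in\Gamma_0$ and $F\in\R_x$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\implies$(b) Use Remark~\ref{powers}.

(b)$\implies$(c) Let $Y=\Gamma_0$. For each $F\in\R_x$, put into $\F_x$ the function whose value at $y$ is $a_{xy}$ if $y\in F$ and $0$ otherwise. If (c) fails, Corollary~\ref{treealt} gives a Dynkin diagram whose set of vertices violates (b).

(c)$\implies$(a) If $x_1,\dots,x_s$ obeys $\R$, then $p_k=q(x_k)$ is a weight on it, and Theorem~\ref{weights} applies.
\end{proof}

\begin{ex}
Let $\Gamma$ be a star with $n$ leaves and all labels equal to $3$, and let $0\le d\le n$. Require the center in each gap at a leaf, and at least $d$ different leaves in each gap at the center. These leaves may change from one gap to the next. By Theorem~\ref{forest}(b), the rule is safe if and only if $d\ge4$.
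\end{ex}

\begin{ex}\label{K4}
The coverings cannot be omitted from Theorem~\ref{rules}(b). Let $\Gamma$ be the complete graph on $0,1,2,3$ with all labels equal to $3$. Require each gap at $0$ to be full and each other gap to contain $0$. The star $D_4$ with center $0$ is an obstruction, and yet the rule is safe. Indeed, a word that obeys it is a segment of a word $0,P_1,0,P_2,\dots,P_m,0$ in which each $P_k$ is a permutation of $1,2,3$. Assign the value $2$ to every $0$ and the values $1,2,1$ to the three positions of every $P_k$. A gap at $0$ has $\delta_g=0$. Any other gap contains a $0$ and, for each of its endpoints of value $2$, a further letter of value $1$, so $\delta_g\ge0$. The word is reduced by Theorem~\ref{weights}.
\end{ex}

Next we consider rules that demand a fixed set of neighbors at each vertex. Let $D$ be a set of arrows along edges of $\Gamma$, where an edge may carry no arrow, one arrow, or two opposite arrows. A word \emph{follows} $D$ if, for each arrow $x\to y$, the content of every gap at $x$ contains $y$.

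\begin{cor}\label{onesided}
\begin{itemize}
\item[(a)] Suppose that a nonreduced word $X$ follows $D$. Then there is a terminal set $K$ such that the arrows in $K$ come in opposite pairs, the edges carrying them form a Dynkin diagram on $K$, and each vertex of $K$ occurs at least twice in $X$.
\item[(b)] Suppose that every edge carries at least one arrow. Then all words following $D$ are reduced if and only if no terminal set is spherical. In particular, if $D$ is strongly connected, they are all reduced if and only if $\W$ is infinite.
\end{itemize}
\end{cor}

\begin{proof}
(a) Let $\pi:T\to\Gamma$ be given by Theorem~\ref{main}. For adjacent $v,u\in T_0$, draw an arrow $v\to u$ if $\pi(v)\to\pi(u)$ is in $D$. Since $X$ follows $D$, the arrows starting at $v$ are mapped bijectively onto those starting at $\pi(v)$. Let $L\subset T_0$ be terminal. By Proposition~\ref{graphs}(a), the full subgraph $T_L$ is a tree, hence a Dynkin diagram, and each of its edges carries two arrows.

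The set $K=\pi(L)$ is closed, and any two of its vertices are joined by directed paths, so it is terminal. Each arrow in $K$ is the image of an arrow in $L$ and therefore has an opposite. Let $\Delta$ be the graph on $K$ formed by the edges that carry arrows. Then $\pi:T_L\to\Delta$ is a covering, so it is an isomorphism by Proposition~\ref{graphs}(b). Finally, $X$ has a gap at each vertex of $\pi(T_0)$.

(b) Here $\Delta=\Gamma_K$, so (a) gives the sufficiency. If a terminal set $K$ is spherical, the words of Remark~\ref{powers} follow $D$, which gives the necessity.
\end{proof}

The last result of the section holds in finite and infinite groups alike, and it asks for only one neighbor in each gap.

\begin{cor}\label{orient}
Orient each edge of $\Gamma$ in one direction, oriented cycles being allowed. Suppose that, for all $x$, the content of every gap of $X$ at $x$ contains the endpoint of at least one arrow starting at $x$. Then $X$ is reduced.
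\end{cor}

\begin{proof}
Otherwise $X$ contains a Dynkin diagram $T$. Pull the orientation back to $T$. An arrow starts at every vertex of $T$, which is impossible because a tree has fewer edges than vertices.
\end{proof}

For instance, let $\Gamma$ be connected and choose a cycle in it, if there is one. Let $f$ move the vertices of the cycle one step around it and move every other vertex one step closer to it. Then $f(f(x))\ne x$ for all $x$, so the arrows $x\to f(x)$ are part of an orientation. Hence a word is reduced as soon as, for all $x$, any two occurrences of $x$ are separated by $f(x)$.

\section{Products of Coxeter elements and Coxeter-sortable elements}\label{ssort}

Fix a total order on $\Gamma_0$. For $I\subset\Gamma_0$, let $c_I$ be the product of the $\sigma_x$, $x\in I$, in increasing order, so that $c=c_{\Gamma_0}$ is an arbitrary Coxeter element. The \emph{components} of $I$ are the vertex sets of the connected components of $\Gamma_I$. The empty set has no components.

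\begin{thm}\label{products}
Let $I_1,\dots,I_m\subset\Gamma_0$. Suppose that no intersection $\bigcap_{k\in M}I_k$, where $M\subset\{1,\dots,m\}$ and $|M|\ge2$, has a spherical component. Then
\[
\ell(c_{I_1}c_{I_2}\cdots c_{I_m})=|I_1|+|I_2|+\dots+|I_m|.
\]
\end{thm}

\begin{proof}
Let $X$ be the word whose $k$th block lists $I_k$ in increasing order. For $x\in\Gamma_0$, let $J(x)$ be the intersection of those $I_k$ that contain $x$, or $\Gamma_0$ if there are none. Let $D$ consist of the arrows $x\to y$ with $y\in N(x)\cap J(x)$. Consider such an arrow and a gap at $x$ that runs from block $k$ to block $l$. Then $y\in I_k\cap I_l$, so $y$ occurs after $x$ in block $k$ if $y>x$, and before $x$ in block $l$ if $y<x$. Thus $X$ follows $D$.

Suppose that $X$ is not reduced, and take $K$ as in Corollary~\ref{onesided}(a). Two vertices joined by opposite arrows belong to exactly the same sets $I_k$. Hence $J(x)$ is the same set $J\supset K$ for all $x\in K$. Since the vertices of $K$ occur at least twice in $X$, the set $J$ is one of the intersections in the hypothesis. If $x\in K$ and $y\in N(x)\cap J$, then $x\to y$ is in $D$, so $y\in K$. It follows that $K$ is a component of $J$ and that every edge of $\Gamma_K$ carries arrows. Then $\Gamma_K$ is a Dynkin diagram, a contradiction.
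\end{proof}

\begin{cor}\label{family}
For a family $\mathcal I$ of subsets of $\Gamma_0$ that is closed under pairwise intersection, the following are equivalent.
\begin{itemize}
\item[(a)] No member of $\mathcal I$ has a spherical component.
\item[(b)] $\ell(c_{I_1}\cdots c_{I_m})=|I_1|+\dots+|I_m|$ for all $m>0$ and all $I_1,\dots,I_m\in\mathcal I$.
\end{itemize}
If they hold, every $w$ in the monoid generated by the $c_I$, $I\in\mathcal I$, satisfies $\ell(w^m)=|m|\,\ell(w)$ for all $m\in\mathbb Z$.
\end{cor}

\begin{proof}
Theorem~\ref{products} shows that (a) implies (b). If $K$ is a spherical component of $I\in\mathcal I$, then $c_I^m=c_K^mc_{I\setminus K}^m$ has length less than $m|I|$ for large $m$, so (b) implies (a). The last assertion follows from (b) and $\ell(w^{-1})=\ell(w)$.
\end{proof}

\begin{ex}
Let $\Gamma=E_{10}$, and let $J=\Gamma_0\setminus\{x\}$ be the vertex set of its subgraph $\tilde E_8$. By Corollary~\ref{family}, all $2^m$ products of $m$ factors from $\{c,c_J\}$ are reduced. All but two of these words have a gap at the neighbor of $x$ that is not full.

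A condition on intersections is needed in Theorem~\ref{products}. If $\Gamma$ is the path $1,2,3$ with both labels $\infty$, then $\{1,2\}$ and $\{2,3\}$ have no spherical components, but $c_{\{1,2\}}c_{\{2,3\}}=\sigma_1\sigma_3$.
\end{ex}

We end with Reading's Coxeter-sortable elements~\cite{rea}. Let $c^\infty$ be the infinite word made of blocks that each list $\Gamma_0$ in increasing order. The \emph{$c$-sorting word} of $w\in\W$ is the reduced word for $w$ that occupies the lexicographically first set of positions in $c^\infty$. The element $w$ is \emph{$c$-sortable} if the sets of vertices this word takes from the successive blocks decrease weakly under inclusion. In~\cite[Section 5]{kp}, sortable elements are obtained from reduced (+)-admissible sequences, for which these sets are filters of a quiver. The sets in the next statement need not be filters.

\begin{prop}\label{sortable}
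Let $I_1\supset I_2\supset\dots\supset I_m$ be subsets of $\Gamma_0$ such that none of $I_2,\dots,I_m$ has a spherical component. Then $w=c_{I_1}\cdots c_{I_m}$ is $c$-sortable, and its $c$-sorting word takes the set $I_k$ from the $k$th block for $1\le k\le m$.
\end{prop}

\begin{proof}
The indicated word is reduced by Theorem~\ref{products}. Suppose that a reduced word for $w$ occupies a lexicographically earlier set of positions. At the first difference it uses a vertex $x$ from some block $k\le m$ with $x\notin I_k$. Let $u$ be the product of the common letters before that position. Then $u^{-1}w$ has a reduced word that begins with $x$. On the other hand, $x\notin I_l$ for all $l\ge k$, so $u^{-1}w\in\W_{\Gamma_0\setminus\{x\}}$. This is impossible, since no reduced word for an element of that subgroup involves $x$~\cite[Section 5.5]{hum}.
\end{proof}

\end{document}
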